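\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{\sc Theorem}[section]
\newtheorem{Prop}[Thm]{\sc Proposition}
\newtheorem{Lemma}[Thm]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}

\newcommand{\A}{\mathcal{A}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
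\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\len}{length}

\begin{document}

\title{Moduli spaces of honest principal bundles\\ on pure projective schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a flat projective family in characteristic zero whose fibres are equidimensional and have no embedded points. The fibres may be reducible and non-reduced. For every reductive group $G\subset \SL(V)$ we construct a projective relative moduli space that contains the semistable principal $G$-bundles on the fibres and all of whose points are honest.

This extends a theorem of A.~Langer, which needs integral Gorenstein fibres and an orthogonal representation. For connected $G$ we also determine exactly when his original objects are honest on a curve.
\end{abstract}

\section{Introduction}

Simpson's moduli spaces of semistable sheaves \cite{Si} exist for every projective family, however degenerate its fibres are. The known moduli spaces of principal bundles need much stronger assumptions. The purpose of this paper is to remove them in characteristic zero.

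Let $\rho\colon G\to \SL(V)$ be a faithful representation of a reductive group. Following A.~Schmitt \cite{Sch1}, one compactifies principal $G$-bundles by pairs $(\A,\tau)$, where $\A$ is a sheaf and $\tau\colon \Sym^*(\A\otimes V)^G\to \O_X$ is a homomorphism of algebras. The pair is a \emph{singular principal $G$-bundle} if it is a principal bundle on a dense open set. It is \emph{honest} if $\deg\A=0$ and it is a principal bundle on the whole set $U_\A$ where $\A$ is locally free.

Building on work of U.~Bhosle \cite{Bh} and Schmitt \cite{Sch3}, A.~Langer \cite[Theorem 1.1]{La} constructed a projective moduli space $M^{\rho}_{X/S,P}$ of semistable singular principal bundles for families $X\to S$ with integral fibres. He proved that in degree $0$ its points are honest if the fibres are Gorenstein and $V$ is orthogonal. A.~Mu\~noz Casta\~neda and Schmitt \cite{MS} treated reducible nodal curves, with honesty for orthogonal and symplectic $V$. For $G=\SL_r$ on an irreducible nodal curve, honest objects were studied in connection with a conjecture of Nagaraj and Seshadri (see \cite{Su}, \cite{Sch4}). For non-reduced schemes the closest results known to us concern sheaves on curves with a quadratic form or a tensor field (see \cite{So} and \cite[Theorem 3.5]{La}).

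We add to $(\A,\tau)$ two pieces of data that every principal bundle carries canonically. The first is the norm $u$ of $\det\tau$ along zero-dimensional linear sections of $X$. The second is an inverse $\kappa$ of $\det\tau$. We call $(\A,\tau,u)$ a \emph{normed $G$-sheaf} and $(\A,\tau,u,\kappa)$ a \emph{unimodular $G$-sheaf} (see Definition \ref{def}). On a reduced fibre $u$ and $\kappa$ are determined by $\tau$, so these objects are singular principal bundles satisfying a closed condition.

\begin{Thm}\label{main}
Let $k$ be algebraically closed of characteristic zero. Let $f\colon X\to S$ be a flat projective morphism of $k$-schemes of finite type whose geometric fibres are pure of dimension $d\ge 1$. Let $\rho\colon G\to \SL(V)$ be any faithful representation of a reductive group and let $P$ be a polynomial.
\begin{enumerate}
\item Semistable normed $G$-sheaves with Hilbert polynomial $P$ have a projective moduli space $N^{\rho}_{X/S,P}\to S$.
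\item If $P$ corresponds to degree $0$, semistable unimodular $G$-sheaves have a projective moduli space $H^{\rho}_{X/S,P}\to S$, and all of them are honest. Those with $\A$ locally free are exactly the semistable principal $G$-bundles. On a reduced fibre all of them are honest singular principal bundles.
\item Both spaces commute with base change. If the fibres are integral, they are closed subschemes of $M^{\rho}_{X/S,P}$. If moreover the fibres are normal, or they are Gorenstein and $V\simeq V^\vee$, then in degree $0$
$$H^{\rho}_{X/S,P}=N^{\rho}_{X/S,P}=M^{\rho}_{X/S,P}.$$
\end{enumerate}
\end{Thm}

The remaining hypothesis, purity of the fibres, says precisely that vector bundles on them are pure sheaves.

Langer's space itself is not always honest. The second theorem gives the exact conditions.

\begin{Thm}\label{sharp}
Let $X$ be a projective variety and let $G\neq 1$ be connected. The following are equivalent:
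\begin{enumerate}
\item[(a)] $X$ is regular in codimension $1$, or $X$ is Gorenstein in codimension $1$ and $V\simeq V^\vee$;
\item[(b)] every singular principal $G$-bundle on $X$ underlies a normed $G$-sheaf;
\item[(c)] every singular principal $G$-bundle on $X$ has degree $\le 0$.
\end{enumerate}
They imply
\begin{enumerate}
\item[(d)] every singular principal $G$-bundle of degree $0$ on $X$ is honest.
\end{enumerate}
If $X$ is a curve, they are equivalent to (d). If $X$ is a non-rational curve and $G$ is semisimple, they are also equivalent to
\begin{enumerate}
\item[(e)] in degree $0$ the space $M^{\rho}_{X,P}$ parameterizes only honest objects.
\end{enumerate}
\end{Thm}

The method of \cite{La} and \cite{MS} is to regard $(\A,\tau)$ as a sheaf with a tensor field (a swamp) and to let the stability parameter $\delta$ grow. This fails on non-reduced fibres. On a ribbon with nilradical $(\varepsilon)$, the filtration $\varepsilon\A\subset\A$ makes every $\SL_r$-bundle with $r\ge 3$ unstable for large $\delta$. The norm $u$ repairs this. We push all the data forward to $\PP^d$, including the $\O_X$-module structure, and show that $u$ controls all invariants of the resulting tensor. The theory of swamps on smooth varieties \cite{GS}, \cite{Sch2}, \cite{GLSS} then gives boundedness and semistable reduction.

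The proof uses characteristic zero, and we make no claim about flatness over $S$. As for sheaves on ribbons \cite{CK}, the boundary over a non-reduced fibre can contain sheaves that are nowhere locally free (see Example \ref{ribbon}).

\medskip

Section 2 collects known results. Section 3 introduces normed and unimodular $G$-sheaves. In Section 4 we prove their honesty and compare them with singular principal bundles. Theorem \ref{sharp} is proved in Section 5 and Theorem \ref{main} in Section 6.

\medskip
\emph{Notation.} Schemes are noetherian and defined over $k$, and varieties are integral. The group $G$ need not be connected unless we say so. We put $r=\dim V$ and fix a basis $v_1,\dots,v_r$ of $V$. We assume that $S$ is connected. After replacing the polarization by a power, we fix an embedding $X\subset\PP(\W)$, where $\W$ is a vector bundle on $S$. The degree of the fibres is denoted by $n$.

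\section{Preliminaries}

\subsection{Families of pure sheaves}

Let $Y\to T$ be flat and projective, with pure fibres of a fixed dimension. A \emph{family} on $Y$ is a $T$-flat coherent sheaf whose fibres are pure of that dimension. An open set $U\subset Y$ is \emph{relatively dense} (respectively \emph{big}) if its complement has codimension $\ge1$ (respectively $\ge2$) in each fibre. We use the following standard facts, where $F$ is a family and $F'$ is coherent.
\begin{enumerate}
\item[(E1)] A map $F'\to F$ that vanishes on a relatively dense open set is zero.
\item[(E2)] If the fibres of $Y$ satisfy $S_2$, a map from $F'$ to a vector bundle, defined on a big open set, extends to $Y$.
\item[(E3)] Let $T$ be the spectrum of a discrete valuation ring. A map $F'\to F$ given on the generic fibre extends if it is regular at the generic points of the special fibre.
\item[(E4)] For any $T$-flat coherent $F$, the functor $T'\mapsto\Hom(F'_{T'},F_{T'})$ is represented by an affine $T$-scheme of finite type \cite[7.7.8]{EGA}. In particular, the vanishing of such a map is a closed condition.
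\end{enumerate}
Here a \emph{closed condition} is one represented by a closed subscheme of $T$.

\begin{Lemma}\label{regular}
Let $L$ be a line bundle on $Y$ and let $\varphi\colon F'\to L$ be defined on a relatively dense open set $U$. Then extendability of $\varphi$ to $Y$ is a closed condition, and so is the vanishing of $\varphi$.
\end{Lemma}

\begin{proof}
Locally on $T$ there is a section $h$ of some $\O_Y(m)$ that vanishes on $Y-U$ but on no component of a fibre. After replacing $h$ by a power, $h\varphi$ extends to $\psi\colon F'\to L(m)$. After any base change, $\varphi$ vanishes if and only if $\psi$ does. Similarly, $\varphi$ extends if and only if $F'\to L(m)/hL$ vanishes. Both targets are $T$-flat, so (E4) applies.
\end{proof}

We write Hilbert polynomials as $P(\A)(m)=\sum\alpha_i(\A)m^i/i!$. A \emph{filtration} of a pure $d$-dimensional sheaf $\A$ is an increasing sequence $(\A_j)_{j\in\mathbb Z}$ of saturated subsheaves, equal to $0$ for $j\ll0$ and to $\A$ for $j\gg0$, such that $\sum_j j\,\alpha_d(\A_j/\A_{j-1})=0$. It is \emph{non-trivial} if some $\A_j$ is neither $0$ nor $\A$. Up to scaling these are the weighted filtrations of \cite{La}. We set
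$$M(\A_\bullet)=\sum_j\Bigl(\frac{\alpha_d(\A_j)}{\alpha_d(\A)}P(\A)-P(\A_j)\Bigr).$$

\subsection{Singular principal bundles}

From now on $\A$ denotes a family on $X_T=X\times_ST$ with $\alpha_d(\A)=rn$. Its degree is $\deg\A=\alpha_{d-1}(\A)-r\alpha_{d-1}(\O_X)$, computed on the fibres.

Because of the Reynolds operator, $\Sym^*(\A\otimes V)^G$ commutes with all pull-backs. By Weyl's theorem on polarization it is generated in degrees bounded in terms of $\rho$. So an algebra homomorphism $\tau\colon\Sym^*(\A\otimes V)^G\to\O_{X_T}$ is determined by a fixed finite number of maps
$$\tau_i\colon(\A\otimes V)^{\otimes i}\to\O_{X_T},\qquad i\ge1.$$
Since $G\subset\SL(V)$, it induces $\det\tau\colon\bigwedge^r\A\to\O_{X_T}$. The pair $(\A,\tau)$ is a principal $G$-bundle exactly where $\A$ is locally free of rank $r$ and $\det\tau$ is an isomorphism. We call this open set the \emph{principal locus}. The trivial bundle is $\A=V^\vee\otimes\O$, with $\tau=\tau^0$ given by evaluation at the identity of $V$.

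Let $\fM$ be the stack of pairs with Hilbert polynomial $P$ and relatively dense principal locus. On a reduced fibre such a pair is \emph{(semi)stable} if $M(\A_\bullet)\,(\ge)\,0$ for every non-trivial filtration that is induced, at each generic point, by a reduction to a one-parameter subgroup of $G$ (see \cite[2.4]{La}, \cite{MS}).

By a \emph{moduli space} we mean a good moduli space in the sense of \cite{Al}. It corepresents the moduli functor and commutes with base change. For integral fibres $M^\rho_{X/S,P}$ is constructed as a good quotient, so it is the moduli space of $\fM^{ss}$ in this sense.

\subsection{Swamps on projective space}

Fix $a,b>0$ and $e$. Let $\fS$ be the stack of pairs $(E,\varphi)$, where $E$ is a family on $\PP^d$ with Hilbert polynomial $P$ and $\varphi\colon(E^{\otimes a})^{\oplus b}\to\O(e)$ is non-zero on each fibre. For a filtration of a $k$-point put
$$\mu(E_\bullet,\varphi)=-\min\bigl\{j_1+\dots+j_a:\ \varphi\ne0\text{ on }(E_{j_1}\otimes\dots\otimes E_{j_a})^{\oplus b}\bigr\}.$$
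The pair is \emph{asymptotically (semi)stable} if $\mu(E_\bullet,\varphi)\ge0$ for all filtrations, and $M(E_\bullet)\,(\ge)\,0$ for all non-trivial filtrations with $\mu(E_\bullet,\varphi)=0$. Let $\lambda_m$ denote the determinant of cohomology of $E(m)$.

\begin{Thm}\label{swamps}
\emph{(G\'omez--Sols, Schmitt)} The asymptotically stable and semistable pairs are the $k$-points of open substacks $\fS^s\subset\fS^{ss}$ of finite type. The stack $\fS^{ss}$ has a projective moduli space, with an ample line bundle that pulls back to $\lambda_l^{\alpha}\otimes\lambda_m^{\beta}$ for some integers $l,m,\alpha,\beta$. The stack $\fS^s$ has finite stabilizers and is the preimage of an open subset of the moduli space.
\end{Thm}

Indeed, by the main theorem of \cite{Sch2} (see also \cite[4.2]{GLSS}), asymptotic (semi)stability is $\delta$-(semi)stability for all large $\delta$. The moduli space of $\delta$-semistable swamps is constructed in \cite[Theorem 1.8 and Section 3]{GS} (see also \cite{Bh} and \cite[Theorem 3.5]{La}). It is the GIT quotient of a subscheme of the product of a Quot scheme, polarized by $\lambda_l$, and a projective space containing $[\varphi]$. Our stack remembers $\varphi$ and not only $[\varphi]$. This trivializes the second polarization. It does not change the quotient, because scalars act on $\varphi$ with non-zero weight. The power of $\lambda_m$ comes from passing from the special to the general linear group.

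\section{Normed and unimodular $G$-sheaves}

\subsection{Linear sections}

Let $\Pi\to S$ be the Grassmann bundle of rank $d$ subbundles $\K\subset\W$. Its points are linear subspaces $\Lambda$ of codimension $d$. Let $Z\subset X\times_S\Pi$ be the incidence scheme, with projections $p\colon Z\to X$ and $q\colon Z\to\Pi$. Then $p$ is a Grassmann bundle. On each fibre, every component of $Z$ has the dimension of $\Pi$ and dominates $\Pi$.

For a family $\A$ on $X_T$ we use the determinant underlying the Chow form in \cite{KM}. The Koszul resolution of $\O_Z$ gives
\begin{equation}\label{koszul}
D(\A):=\det Rq_*p^*\A=\bigotimes_{i=0}^d\det\Bigl(Rf_*\A(-i)\otimes{\textstyle\bigwedge^i}\K\Bigr)^{(-1)^i}.
\end{equation}
So $D(\A)$ commutes with base change. Up to a line bundle from $T$ it is $\O_\Pi(c)$, where $c=\sum_j(-1)^j\binom{d-1}{j}P(\A)(-1-j)$. Hence
$$L(\A):=D(\A)^{-1}\otimes D(\O_X)^{r}$$
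restricts to $\O_\Pi(-\deg\A)$ on the fibres.

Let $\Pi_\A\subset\Pi_T$ be the open set of those $\Lambda$ that meet the fibre $X_t$ in a finite set, along which $X_t$ and $\A_t$ are Cohen--Macaulay.

\begin{Lemma}\label{sections}
Let $\Sigma$ be a closed subset of a geometric fibre $X_t$, with $\dim\Sigma<d$.
\begin{enumerate}
\item The subspaces meeting $\Sigma$ form a set of codimension $\ge d-\dim\Sigma$.
\item If $x\in X_t-\Sigma$ is a closed point, a general $\Lambda$ through $x$ misses $\Sigma$ and meets $X_t$ in a finite set.
\item $\Pi_\A$ is big. On it $B=q_*\O_Z$ and $Q=q_*p^*\A$ are locally free of ranks $n$ and $rn$, and $L(\A)=(\det Q)^{-1}\otimes(\det B)^r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For 1, count the dimension of $p^{-1}(\Sigma)$. For 2, note that the hyperplanes through $x$ have no other base point.

A pure sheaf is Cohen--Macaulay in codimension $1$. Moreover, $q$ is finite outside codimension $2$ in $\Pi_t$, since otherwise a component of $Z_t$ would not dominate. So $\Pi_\A$ is big by 1. A finite Cohen--Macaulay module of full dimension over a regular local ring is free. The fibrewise criterion of flatness now gives the rest of 3.
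\end{proof}

\subsection{An inverse determinant for coherent sheaves}

The dual of $\bigwedge^r\A$ does not commute with base change, so we need a substitute. The following one is modelled on Fitting ideals (cf.\ \cite{BE}).

Let $\A$ be a coherent sheaf on any scheme. Locally choose a surjection $F\to\A$ from a vector bundle of rank $h\ge r$, with kernel $K$. Set
$$\Phi_F=\coker\Bigl(F^\vee\otimes{\textstyle\bigwedge^{h-r+1}}K\to{\textstyle\bigwedge^{h-r}}K\Bigr)\otimes(\det F)^{-1},$$
where the map is contraction. Let $F'\to\A$ be another surjection, with kernel $K'$, that contains the first one as a subbundle. Contracting with a generator of $\det(F'/F)^\vee$, in the exterior algebras of both $K'$ and $F'$, gives a canonical map $\Phi_{F'}\to\Phi_F$. It is an isomorphism. Indeed, locally $F'=F\oplus F''$ and $K'=K\oplus F''$, and the contractions by $(F'')^\vee$ span exactly the summands that do not involve $\det F''$.

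These isomorphisms are transitive. Comparing two surjections $F_1,F_2$ through $F_1\oplus F_2$, we can therefore glue the $\Phi_F$ to a coherent sheaf $\Phi(\A)$. Put
$$\A^\flat=\Phi(\A)^{\otimes(r+1)}\otimes\bigl({\textstyle\bigwedge^r}\A\bigr)^{\otimes r}.$$
This sheaf commutes with flat pull-back, and with base change in flat families, because $K$ does. Where $\A$ is locally free of rank $r$ we have $\Phi(\A)=\A^\flat=(\det\A)^{-1}$.

\subsection{Limits of principal bundles on finite schemes}

Over some base, consider a commutative algebra $B$ and a $B$-module $Q$, locally free of ranks $n$ and $rn$. Suppose they come with an algebra homomorphism $\tau$ and linear maps $u$, $\kappa$:
$$\tau\colon\Sym^*_B(Q\otimes V)^G\to B,\qquad u\colon\det Q\to(\det B)^r,\qquad\kappa\colon Q^\flat\to B.$$
The determinants are taken over the base, and $\tau$ and $\kappa$ are $B$-linear. Everything below has two versions, with and without $\kappa$.

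If $Q$ is locally free of rank $r$ over $B$, then $\det\tau$ has a \emph{norm} $\Nm(\det\tau)\colon\det Q\to(\det B)^r$. Namely, a local $B$-basis $m_1,\dots,m_r$ identifies the two line bundles, and we multiply by the norm of $\det\tau(m_1,\dots,m_r)\in B$. The result does not depend on the basis. To a principal $G$-bundle on $\Spec B$ we attach $u=\Nm(\det\tau)$ and $\kappa=(\det\tau)^{-1}$.

Data as above, together with bases of $B$ and $Q$, are parameterized by an affine $k$-scheme $Y$ of finite type. It carries an action of $\GL_n\times\GL_{rn}$. Let $I$ be the affine scheme of algebra structures $B$ on $k^n$ together with a basis of $V^\vee\otimes B$. The trivial bundle defines an equivariant map $I\to Y$. Let $Y_0\subset Y$ be its scheme-theoretic image.

We call a datum \emph{admissible} if, after local choices of bases, its classifying map factors through $Y_0$. In other words, it satisfies all polynomial identities that hold for trivial bundles. Every principal bundle is admissible, since it becomes trivial after an \'etale cover of the base.

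\begin{Lemma}\label{identities}
Admissible data have the following properties.
\begin{enumerate}
\item The characteristic polynomial of an element of $B$ on $Q$ is the $r$-th power of its characteristic polynomial on $B$.
\item If $Q$ is locally free of rank $r$ over $B$, then $u=\Nm(\det\tau)$.
\item $\kappa\cdot\det\tau=1$ on the open subset of $\Spec B$ where $Q$ is locally free of rank $r$.
\item Let $F$ be a function on $Y$ that transforms under $\GL_{rn}$ like $u^j$, with $j\ge0$. Then $F=cu^j$ on $Y_0$, where $c$ is a polynomial in the structure constants of $B$ (including the coordinates of its unit).
\end{enumerate}
\end{Lemma}

\begin{proof}
The map $I\to Y_0$ is schematically dominant. It stays so over open subsets of $Y_0$ and over open subsets of the finite flat $Y_0$-scheme $\Spec B$. So it suffices to check each identity on $I$, where 1--3 are clear. In 4 the function $F/u^j$ on $I$ is $\GL_{rn}$-invariant, so it depends only on $B$.
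\end{proof}

\subsection{The moduli problems}

\begin{Def}\label{def}
A \emph{normed $G$-sheaf} on $X_T$ is a triple $(\A,\tau,u)$, where $\A$ and $\tau$ are as in 2.2 and $u\in H^0(\Pi_T,L(\A))$ is non-zero on each fibre. We require that the induced datum $(B,Q,\tau,u)$ on $\Pi_\A$ be admissible.

A \emph{unimodular $G$-sheaf} is a normed $G$-sheaf of degree $0$ together with a map $\kappa\colon\A^\flat\to\O_{X_T}$ such that $(B,Q,\tau,u,\kappa)$ is admissible.
\end{Def}

We denote the stacks of these objects with Hilbert polynomial $P$ by $\fN$ and $\fH$. Admissibility is the vanishing of the pulled back equations of $Y_0$. By (E1) it can be tested on any relatively dense open subset of $\Pi_\A$, and by Lemma \ref{regular} it is a closed condition. Together with (E4), this shows that $\fN$ and $\fH$ are quasi-affine and of finite type over the stack of families $\A$.

A filtration of a sheaf $\A$ on a fibre $X_s$ defines the Rees family $\bigoplus_j\A_jt^j\subset\A[t,t^{-1}]$ on $X_s\times\mathbb A^1$. For a normed or unimodular $G$-sheaf, the filtration is \emph{compatible} if the constant family over $t\ne0$ extends to an object of the same kind on the Rees family. The object is \emph{(semi)stable} if $M(\A_\bullet)\,(\ge)\,0$ for all non-trivial compatible filtrations. In particular, it is (semi)stable whenever the sheaf $\A$ is Gieseker (semi)stable.

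\section{Honest singular principal bundles}

\begin{Prop}\label{honest}
Let $(\A,\tau,u)$ be a normed $G$-sheaf on a geometric fibre $X$.
\begin{enumerate}
\item $\A$ has rank $r$ on $U_\A$. If $U_\A$ is dense, for example if $X$ is reduced, then $(\A,\tau)$ is a singular principal bundle.
\item If $U_\A$ is dense and $\deg\A=0$, then $(\A,\tau)$ is honest.
\item If $(\A,\tau,u)$ underlies a unimodular $G$-sheaf, then $(\A,\tau)$ is honest.
\end{enumerate}
\end{Prop}

\begin{proof}
A general $\Lambda$ meets every component of $U_\A$. Apply Lemma \ref{identities}.1 to a function separating the points of $X\cap\Lambda$. It shows that at each point the length of $Q$ is $r$ times the length of $B$. So the rank is $r$. If $U_\A$ is dense, then $X\cap\Lambda\subset U_\A$ and $\Nm(\det\tau)(\Lambda)=u(\Lambda)\ne0$. Hence $\det\tau$ is invertible at some point of each component. This proves 1.

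In 2 the bundle $L(\A)$ is trivial, so $u$ has no zeros. Suppose that $\det\tau$ has a zero in $U_\A$. Its zero set has dimension $d-1$, so it contains a point $x$ at which $X$ is Cohen--Macaulay. By Lemma \ref{sections}.2 there is $\Lambda\in\Pi_\A$ with $x\in X\cap\Lambda\subset U_\A$. Then $u(\Lambda)=\Nm(\det\tau)(\Lambda)=0$, a contradiction.

In 3, Lemma \ref{identities}.3 gives $\kappa\cdot\det\tau=1$ on $p^{-1}(U_\A)\cap q^{-1}(\Pi_\A)$. Since $p$ is flat, this equality holds on a dense open subset of $U_\A$. By purity it holds on all of $U_\A$.
\end{proof}

Let $\fN^\circ\subset\fN$ and $\fH^\circ\subset\fH$ be the open substacks on which $U_\A$ is relatively dense. For reduced fibres they are the whole stacks.

\begin{Prop}\label{compare}
The forgetful maps $\fH^\circ\to\fN^\circ\to\fM$ are closed immersions, and they are isomorphisms over the locus of principal bundles. On a reduced fibre the three notions of (semi)stability agree.
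\end{Prop}

\begin{proof}
Let $(\A,\tau)\in\fM(T)$. Let $\Pi_\tau\subset\Pi_\A$ be the relatively dense open set of those $\Lambda$ whose intersection with the fibre lies in the principal locus. By Lemma \ref{identities} we must have $u=\Nm(\det\tau)$ on $\Pi_\tau$, and $\kappa=(\det\tau)^{-1}$ on the principal locus. Conversely, if these maps extend then the resulting datum is admissible, because it is so on $\Pi_\tau$. The first assertion now follows from (E1), (E2) and Lemma \ref{regular}.

Now let $X_s$ be reduced. Suppose that a filtration is induced by reductions. At each geometric generic point it is then split by a one-parameter subgroup of $G$. So the Rees family is a principal bundle at the generic points of $X_s\times\{0\}$, and $\tau$, $u$, $\kappa$ extend by (E3).

Conversely, take a compatible filtration and split it at a geometric generic point by a one-parameter subgroup $\lambda$ of $\GL_r$. At that point $\tau$ is an element $\sigma\in\GL_r/G$. The special fibre of the Rees family is a singular principal bundle by Proposition \ref{honest}, so $\sigma$ has a limit under $\lambda$ in $\GL_r/G$. By a result of Kraft and Kuttler \cite[Proposition 2.1.2]{GLSS}, $\sigma$ is conjugate to this limit under the unipotent radical of the parabolic subgroup of $\lambda$. So another splitting of the same filtration fixes $\sigma$, that is, it is a one-parameter subgroup of the structure group. The resulting reduction is defined over the function field, because the filtration is.
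\end{proof}

The next proof uses the bilinear form on $\A$ that appears in \cite{Sch3}, \cite{La} and \cite{MS}.

\begin{Prop}\label{equal}
Assume that the fibres of $f$ are reduced, and that
\begin{enumerate}
\item[(i)] they are regular in codimension $1$, or
\item[(ii)] they are Gorenstein in codimension $1$ and $V\simeq V^\vee$.
\end{enumerate}
Then $\fN$ and $\fM$ have the same points. In degree $0$ we have $\fN=\fM$, and also $\fH=\fM$ if the fibres satisfy $S_2$.
\end{Prop}

\begin{proof}
Let $(\A,\tau)\in\fM(T)$. In case (i) the set $U_\A$ is big. So $\Nm(\det\tau)$ is defined on a big open subset of $\Pi_T$, and it extends. In degree $0$, $\det\tau$ is invertible on $U_\A$ by Proposition \ref{honest}. If the fibres satisfy $S_2$, then $\kappa$ exists by (E2).

In case (ii) choose an invariant tensor $\sum b_{ij}v_i\otimes v_j$ with $\det b\ne0$. Set
$$\beta(x,y)=\tau\Bigl(\sum b_{ij}(x\otimes v_i)(y\otimes v_j)\Bigr).$$
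This is a bilinear form on $\A$, and multiplicativity of determinants gives
\begin{equation}\label{gram}
\det\bigl(\beta(x_i,y_j)\bigr)=\det b\cdot\det\tau(x_1,\dots,x_r)\cdot\det\tau(y_1,\dots,y_r).
\end{equation}
Let $\Pi'\subset\Pi_\A$ be the big open set over which the fibres of $B$ are Gorenstein. Locally on $\Pi'$ choose a linear form $\ell$ on $B$ such that $\ell(xy)$ has invertible discriminant $\disc\ell$. Computing on the trivial bundle, we find that on $\Pi_\tau\cap\Pi'$
\begin{equation}\label{square}
\det(\ell\circ\beta)=(\det b)^n(\disc\ell)^r\,\Nm(\det\tau)^2 .
\end{equation}
So $\Nm(\det\tau)^2$ extends to $\Pi'$, and then to a section $v$ of $L(\A)^2$ on $\Pi_T$. Over a field this implies that $\Nm(\det\tau)$ is regular, since $\Pi$ is normal.

Now let $\deg\A=0$ and let $T$ be arbitrary. Then $L(\A)$ and $v$ come from $T$, and $v$ is invertible. \'Etale locally on $T$ we have $v=v_0^2$, so $\Nm(\det\tau)/v_0$ is a square root of $1$ on $\Pi_\tau$. It comes from $T$, because $\Pi_\tau\to T$ is open with connected fibres. So $\Nm(\det\tau)$ extends, and $\fN=\fM$.

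It remains to construct $\kappa$. By (\ref{square}), $\beta\colon Q\to\Hom_B(Q,B)$ is an isomorphism over $\Pi'$. So $\beta\colon\A\to\A^\vee$ is an isomorphism on $p(q^{-1}\Pi')$. This set is big by Lemma \ref{sections}.2, and by (E2) we may work locally on it.

A section of $\Phi(\A)$, represented by $z\in\bigwedge^{h-r}K$, defines the $r$-form $\omega(x_1,\dots,x_r)=z\wedge\tilde x_1\wedge\dots\wedge\tilde x_r$ on $\A$, where $\tilde x_i\in F$ are lifts. It is well defined by (E1). We must show that $j_1\cdots j_r\,\omega_0$ is a regular multiple of $\det\tau$, whenever $\omega_0$ is such a form and $j_1,\dots,j_r$ are values of such forms. If $j=\omega(a_1,\dots,a_r)$, then Cramer's rule and (E1) give
$$jx=\sum_i\omega(a_1,\dots,a_{i-1},x,a_{i+1},\dots,a_r)\,a_i .$$
Hence $\omega_0(j_1x_1,\dots,j_rx_r)$ is a sum of products $\ell_1(x_1)\cdots\ell_r(x_r)$ with $\ell_i\in\A^\vee$. Being alternating, it is a linear combination of the determinants $\det(\ell_i(x_j))$. Each $\ell_i$ has the form $\beta(y_i,\cdot)$, so (\ref{gram}) finishes the proof.
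\end{proof}

\section{Singular principal bundles that are not honest}

In this section $X$ is a variety with function field $K$, and $G\ne1$ is connected. Let $R$ be the local ring of a point of codimension $1$. The \emph{index} of a lattice $J\subset V^\vee\otimes K$ is $\len(J/J')-\len((V^\vee\otimes R)/J')$, where $J'$ is any common sublattice.

\begin{Lemma}\label{lattice}
Suppose that $R$ is not regular, and that $R$ is not Gorenstein or $V\not\simeq V^\vee$. Then there is a lattice $J$ of positive index, stable under a maximal torus $T_G\subset G$, such that $\tau^0$ maps $\Sym^*(J\otimes V)^G$ to $R$.
\end{Lemma}

\begin{proof}
The maximal ideal $\m$ is not invertible, so $\m(R:\m)=\m$. Fix an integer $s\ge1$. Put $J_0=R$, and for $i>0$ put
$$J_i=\m^{\lceil i/s\rceil},\qquad J_{-i}=R:J_i .$$
We claim that $J_aJ_{-b}\subset J_{a-b}$ for $a,b>0$. Write $\alpha=\lceil a/s\rceil$ and $\beta=\lceil b/s\rceil$. If $a\le b$, the product lies in $R:\m^{\beta-\alpha}$, and $\beta-\alpha\le\lceil(b-a)/s\rceil$. If $a>b$, then
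$$\m^{\alpha}(R:\m^\beta)\subset\m^{\alpha-\beta+1}(R:\m)=\m^{\alpha-\beta+1},$$
and $\alpha-\beta+1\ge\lceil(a-b)/s\rceil$. This proves the claim. Repeatedly combining a positive index with a negative one, we get $J_{i_1}\cdots J_{i_m}\subset R$ whenever $i_1+\dots+i_m=0$.

Let $\lambda$ be a non-trivial one-parameter subgroup of $T_G$, with weight spaces $V^\vee_i$ of dimension $m_i$. Set $J=\bigoplus V^\vee_i\otimes J_i$. Invariant tensors have weight $0$, so $\tau^0$ takes values in $R$ on $J$. The index of $J$ is
$$e(s)=\sum_{i>0}\bigl(m_{-i}\len(J_{-i}/R)-m_i\len(R/J_i)\bigr).$$

Suppose that $R$ is not Gorenstein. Then $\len((R:\m)/R)\ge2$. Replacing $\lambda$ by its inverse if necessary, we have $\sum_{i>0}m_{-i}\ge\sum_{i>0}m_i>0$. So $e(s)>0$ for large $s$.

Suppose that $R$ is Gorenstein. By duality $\len(J_{-i}/R)=\len(R/J_i)$, so
$$e(s)=\sum_{i>0}(m_{-i}-m_i)\len(R/J_i).$$
Since $G$ is connected and $V\not\simeq V^\vee$, a general $\lambda$ has $m_j\ne m_{-j}$ for some $j>0$. Take the largest such $j$. As $\sum im_i=0$, we have $j\ge2$. Then
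$$e(j-1)-e(j)=(m_{-j}-m_j)\len(\m/\m^2)\ne0 .$$
So $e(s)\ne0$ for some $s$. Inverting $\lambda$ changes the sign of $e(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Proposition \ref{equal} gives (a)$\Rightarrow$(b), and Proposition \ref{honest} gives (b)$\Rightarrow$(d). We have (b)$\Rightarrow$(c) because $u$ is a non-zero section of $\O_\Pi(-\deg\A)$. Clearly (d)$\Rightarrow$(e). None of this uses that $G$ is connected.

Assume that (a) fails. Then Lemma \ref{lattice} gives a lattice $J$ of index $e>0$ at some point $x$ of codimension $1$. Choose a coherent $\A\subset V^\vee\otimes K$ with $\A_x=J$ that equals $V^\vee\otimes\O_X$ outside $\overline{\{x\}}$. The finitely many maps $\tau^0_i$ are regular on $\A$ outside a closed set of codimension $\ge2$. After multiplying $\A$ by a power of the ideal of this set, they are regular everywhere. We obtain a singular principal bundle of degree $e\deg\overline{\{x\}}>0$, so (c) fails.

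Let $X$ be a curve. At a smooth point $y$, replace $\A_y$ by a $T_G$-stable sublattice $J'$ of colength $e$. The result has degree $0$ and is locally free at $y$, but $\det\tau$ vanishes at $y$. So (d) fails.

Finally, let $G$ be semisimple and let the normalization $\tilde X$ have positive genus. We twist the last example to make it semistable. Let $w\in N_G(T_G)$ lift a Coxeter element. It fixes no non-zero character of $T_G$, so its fixed subgroup in $T_G$ is finite. Hence $w$ has finite order $c$.

The map $\Pic X\to\Pic\tilde X$ is onto with divisible kernel. So some line bundle has order exactly $c$ on both $X$ and $\tilde X$. It defines a cyclic \'etale cover $X'\to X$ of degree $c$, with $X'$ integral. Let $K'$ be the function field of $X'$. We let a generator of the Galois group act on $V^\vee\otimes K'$ semilinearly through $w$. This action preserves $\tau^0$.

Choose points $x',y'$ over $x,y$. Let $\A'\subset V^\vee\otimes K'$ be the Galois-stable sheaf whose stalks at $x'$ and $y'$ are generated by $J$ and $J'$, and which equals $V^\vee\otimes\O_{X'}$ outside their orbits. It descends to a singular principal bundle on $X$ of degree $0$ that is not honest. Pull-back to $X'$ multiplies $M(\A_\bullet)$ by $c$, so it suffices to prove that $(\A',\tau^0)$ is semistable.

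The sheaf $\A'$ is $T_G$-stable, so $\A'=\bigoplus_\chi\A'_\chi$. The character $\sum(\deg\A'_\chi)\chi$ is fixed by $w$. Therefore
\begin{equation}\label{zero}
\sum_\chi\deg\A'_\chi=0,\qquad\sum_\chi(\deg\A'_\chi)\,\chi=0 .
\end{equation}
Let $U$ be the unipotent radical of a Borel subgroup containing $T_G$. By the Bruhat decomposition, the filtration of any reduction has the form
$$\A'_j=\A'\cap g\Bigl(\bigoplus_{\langle\nu,\chi\rangle\le j}V^\vee_\chi\otimes K'\Bigr),$$
where $\nu$ is a one-parameter subgroup of $T_G$ and $g\in U(K')$. Order the weights so that $U$ preserves the resulting flag in $V^\vee$ and acts trivially on its graded pieces. The graded sheaf of $\A'_j$ for this flag is then a subsheaf of full rank in $\bigoplus_{\langle\nu,\chi\rangle\le j}\A'_\chi$. Using (\ref{zero}), we get
$$M(\A'_\bullet)=-\sum_j\deg\A'_j\ \ge\ -\sum_j\sum_{\langle\nu,\chi\rangle\le j}\deg\A'_\chi=\sum_\chi\langle\nu,\chi\rangle\deg\A'_\chi=0 .$$
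So (e) fails.
\end{proof}

\section{Semistable reduction and projectivity}

In this section $\fX$ stands for either $\fN$ or $\fH$.

\subsection{The associated swamp}

We first work near a point of $S$. After shrinking, $S$ is affine and $\W$ has a basis $(x_j)$ such that $x_0,\dots,x_d$ have no common zero on $X$. They define a finite map $\pi\colon X\to\PP^d_S$.

Giving a family $\A$ is the same as giving a family $E=\pi_*\A$ of rank $rn$ on $\PP^d$, together with commuting maps $\theta_j\colon E\to E(1)$ for $j>d$ that satisfy the equations of $X$. Here $\theta_j$ is multiplication by $x_j$.

The fibres of the projection define an embedding $\PP^d_S\subset\Pi$, over which $q$ restricts to $\pi$. By (\ref{koszul}), $D(\A)$ restricts to $\det E$. The generic point of each fibre of $\PP^d_T$ lies in $\Pi_\A$. At that point $B=\pi_*\O_X$ and $Q=E$.

Shrinking $S$ again, we may assume that $D(\O_X)$ is a power of $\O_\Pi(1)$. Since $(\pi_*\O_X)^\vee(e_0)$ is globally generated for large $e_0$, we may also assume that there is a map $\iota\colon\pi_*\O_X\to\O(e_0)^{\oplus n}$ which is an isomorphism at the generic point of each fibre.

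To an object $z\in\fX(T)$ we attach the following multilinear forms on $E$. Each takes values in a power of $\O(1)$. By (E2), it suffices to define them where $E$ is locally free.
\begin{enumerate}
\item[(i)] Write $u=\sum u_lg_l$, where $(g_l)$ is a fixed basis of the sections of $\O(-\deg\A)$ on the Grassmannian. Each coefficient $u_l$ is a map $\det E\to\O(c)$, where $c=\deg E$. We regard it as an alternating form in $rn$ variables.
\item[(ii)] The forms $u_l(\theta_je_1,e_2,\dots,e_{rn})$. In a local basis their coefficients are, up to sign, the entries of $u_l\theta_j$.
\item[(iii)] The components of the maps $\iota\circ\tau_i$.
\item[(iv)] For $\fX=\fH$ there is a single $u_l=u_1$, and we also encode $\kappa$. The kernel of $\pi^*E\to\A$ is generated by the images of the maps $x_j-\theta_j$. So $\A^\flat$ is a quotient of a sum of twisted copies of
$$\pi^*\bigl(E^{\otimes a'}\otimes(\det E)^{-r-1}\bigr),\qquad a'=(r+1)(rn-r)+r^2 .$$
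We compose with $\kappa$ and $\iota$, multiply by $u_1^{r+1}$, and take components.
\end{enumerate}

Denote these forms by $\varphi_i\colon E^{\otimes a_i}\to\O(e_i)$. All $a_i$ are positive. Take a common multiple $a$ of the $a_i$ and a large $e$. Let $\varphi$ be the tuple of the forms $x_0^{\,e-e_ia/a_i}\varphi_i^{\otimes a/a_i}$. This defines a morphism
$$\Psi\colon\fX\to\fS\times S .$$
By (E4), both sides are quasi-affine and of finite type over the stack of families on $\PP^d_S$. So $\Psi$ is quasi-affine and of finite type.

\subsection{Semistable reduction}

In the next two lemmas $R$ is a discrete valuation ring over $S$ with fraction field $K$, and $\xi$ is the generic point of the special fibre of $\PP^d_R$. We are given $z\in\fX(K)$ and a family $E$ on $\PP^d_R$ extending $\pi_*\A_K$.

\begin{Lemma}\label{extend}
The object $z$ extends to an object over $R$ with direct image $E$ if and only if $\varphi$ is regular at $\xi$ and some $u_l$ is a unit at $\xi$.
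\end{Lemma}

\begin{proof}
Necessity is clear. Conversely, a form is regular at $\xi$ if one of its tensor powers is. So all $\varphi_i$ are regular there.

By (ii) the $\theta_j$ are regular at $\xi$, so they extend by (E3). Their relations persist by flatness, hence $E=\pi_*\A$ for a family $\A$ on $X_R$. By (i), $u$ extends and is non-zero on the special fibre. By (iii) and (iv), $\tau$ and $\kappa$ are regular at the points over $\xi$, so they extend by (E3). Admissibility is a closed condition, so it holds over $R$.
\end{proof}

\begin{Lemma}\label{invariants}
Assume that $\varphi$ is regular at $\xi$. Let $F$ be a homogeneous $\SL_{rn}$-invariant polynomial of positive degree in the coefficients of $\varphi$. Then $F(\varphi)$ lies in the ideal of $\O_\xi$ generated by the $u_l$.
\end{Lemma}

\begin{proof}
Trivialize $\O(1)$ by $x_0$, and choose $\O_\xi$-bases of $E_\xi$ and of $(\pi_*\O_{X_R})_\xi$. At the generic point of $\PP^d_K$ the object $z$ gives a point $y$ of $Y_0$. The structure constants of its algebra lie in $\O_\xi$. So do the coordinates of the elements $x_j/x_0$ and the entries of $\iota$. Its coordinate $u(y)$ is an $\O_\xi$-linear combination of the $u_l$, and the $u_l$ lie in $\O_\xi$.

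The forms (i)--(iv) are given by $\GL_{rn}$-equivariant formulas, so $F(\varphi)$ transforms like $u^j$ for some $j>0$.

Let $\fX=\fH$. Then $u_1$ is a unit multiple of $u(y)$, and $F(\varphi)$ is the value at $y$ of a semi-invariant in $\O(Y)\otimes_k\O_\xi$. By Lemma \ref{identities}.4 it lies in $u(y)^j\O_\xi$.

Let $\fX=\fN$. Treat the $u_l$ as independent variables that transform like $u$, and write $F(\varphi)=\sum_\gamma F_\gamma(y)\prod u_l^{\gamma_l}$. Here $F_\gamma\in\O(Y)\otimes_k\O_\xi$ transforms like $u^{j-|\gamma|}$. Scalars act trivially on the module structure, and they act on $\tau_i$ and $u$ with weights of the same sign. So $F_\gamma=0$ unless $|\gamma|\le j$. By Lemma \ref{identities}.4 we have $F_\gamma(y)\in u(y)^{j-|\gamma|}\O_\xi$, and the lemma follows.
\end{proof}

\begin{Lemma}\label{stability}
A $k$-point $z$ of $\fX$ is (semi)stable if and only if $(E,\varphi)$ is asymptotically (semi)stable.
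\end{Lemma}

\begin{proof}
Let $E_\bullet$ be a filtration of $E$. The weights on $E$ sum to zero, so on the Rees family every non-zero $u_l$ is a unit along $t=0$. Hence $\mu(E_\bullet,\varphi)\ge0$, with equality if and only if $\varphi$ is regular along $t=0$. By Lemma \ref{extend} with $R=k[t]_{(t)}$, this happens if and only if $E_\bullet$ is the direct image of a compatible filtration $\A_\bullet$. In that case $M(E_\bullet)=M(\A_\bullet)$.
\end{proof}

So the semistable objects form the open substack $\fX^{ss}=\Psi^{-1}(\fS^{ss}\times S)$.

\begin{Thm}\label{finite}
The morphism $\Psi\colon\fX^{ss}\to\fS^{ss}\times S$ is finite.
\end{Thm}

\begin{proof}
The morphism is quasi-affine and of finite type. So it suffices to check the existence part of the valuative criterion, for rings $R$ with residue field $k$. Let $(E,\varphi)\in\fS^{ss}(R)$ have generic fibre $\Psi(z)$.

On the special fibre all filtrations satisfy $\mu\ge0$. The field $k(\xi)$ is perfect, so the Hilbert--Mumford criterion holds over it \cite{Ke}. Hence the value of $\varphi$ at $\xi$ is $\SL_{rn}$-semistable. This means that $F(\varphi)$ is a unit of $\O_\xi$ for some homogeneous invariant $F$ of positive degree. By Lemma \ref{invariants} some $u_l$ is a unit. By Lemma \ref{extend}, $z$ extends to an object over $R$, and its image is $(E,\varphi)$.
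\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Cover $S$ by finitely many open sets $S_i$ as in 6.1. Adding zero components to $\varphi$ if necessary, we can use the same $a,b,e$ for all of them. Let $\mathbf S$ be the moduli space of $\fS^{ss}$. By Theorem \ref{finite} and \cite[Lemma 4.14 and Theorem 4.16]{Al}, the stack $\fX^{ss}|_{S_i}$ has a moduli space that is finite over $\mathbf S\times S_i$. By uniqueness these spaces glue to a scheme $\mathbf X$ that is proper over $S$. It is the moduli space of $\fX^{ss}$.

The determinants of cohomology of $\A(m)$ and $E(m)$ agree. So the line bundle $\lambda_l^\alpha\otimes\lambda_m^\beta$ of Theorem \ref{swamps} is defined on all of $\fX^{ss}$, independently of the projections. Over each $S_i$, its direct image on $\mathbf X$ is the pull-back of an ample line bundle from $\mathbf S$. It is therefore a relatively ample line bundle, and $\mathbf X\to S$ is projective.

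This proves 1 and the existence statement in 2. The rest of 2 follows from Propositions \ref{honest} and \ref{compare}.

The stack $\fX^{ss}$ commutes with base change, hence so does $\mathbf X$ by \cite[Proposition 4.7]{Al}. For integral fibres $\fX^{ss}$ is a closed substack of $\fM^{ss}$ by Proposition \ref{compare}. So $\mathbf X$ is a closed subscheme of $M^\rho_{X/S,P}$ by \cite[Lemma 4.14]{Al}. The equalities in 3 follow from Proposition \ref{equal}.
\end{proof}

\begin{Remark}
One can also allow $u$ to have poles along a fixed relative effective Cartier divisor $\Delta\subset\Pi$, and require admissibility outside $\Delta$. The construction for $\fN$ is unchanged, provided $x_0,\dots,x_d$ are chosen so that $\Delta$ contains no fibre of $\PP^d_S$.

For integral fibres, $\Nm(\det\tau)$ has poles only at subspaces that meet the singular locus. Their order is bounded on the finite type stack $\fM^{ss}$. So, locally on $S$, a large $\Delta$ recovers the whole of $M^\rho_{X/S,P}$.
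\end{Remark}

\begin{Example}\label{ribbon}
Nowhere locally free sheaves cannot be left out of $N^\rho_{X/S,P}$. Let $\nu\colon C'\to C$ be a connected \'etale double cover of a smooth curve of genus $\ge2$, and write $\nu_*\O_{C'}=\O_C\oplus L$. Let $X\to\mathbb A^1$ be defined by the subalgebra $\O_C[t]\oplus tL[t]$ of $\nu_*\O_{C'}[t]$, with a polarization pulled back from $C$. Then $X_t=C'$ for $t\ne0$, and $X_0$ is a ribbon on $C$.

Take $G=\SL_2$ with its standard representation. Let $F$ be a stable rank $2$ bundle on $C'$ with a volume form $\omega$, such that $F$ is not isomorphic to its Galois conjugate. Put $\A=\nu_*F[t]$ and $\det\tau=t\omega$. This form takes values in $\O_X$.

At the generic point of $\Pi_0$, the algebra $B$ has colength $n/2$ in the corresponding algebra $B'$ of $C'\times\mathbb A^1$. So $\Nm(t\omega)=t^n\Nm(\omega)$ maps $\det Q$ isomorphically onto $t^n(\det B')^2=(\det B)^2$. We thus obtain a family of normed $G$-sheaves over $\mathbb A^1$.

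Its special fibre is the stable bundle $\nu_*F$ on $C$, which is nowhere locally free on $X_0$. By Theorems \ref{swamps} and \ref{finite}, a stable object is alone in its fibre over the moduli space. Since that space is separated, this family of stable principal bundles has no other semistable limit.
\end{Example}

\end{document}
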